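\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cd}{\mathrm{cd}\,}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\bE}{\overline E}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tF}{\widetilde F}

\title[Class field towers with infinite center]
{Construction of number fields whose $p$-class field tower group has infinite center}
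\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime number.
We construct totally real number fields for which the Galois group of the maximal unramified $p$-extension has center $\Z_p^a$, with $a=1$ and with $a$ arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be an odd prime number.
For a number field $K$, we write $h_K$ for its class number and $\cG(K)$ for the Galois group of its maximal unramified $p$-extension.
Ozaki \cite{Oz1} posed the problem of finding which properties all the groups $\cG(K)$ share, and which properties can occur.
The finite groups are settled by his theorem \cite{Oz2} that every finite $p$-group occurs.
Much less is known about the infinite ones.
The Fontaine--Mazur conjecture \cite[Conjecture 5a]{FM} predicts that $\cG(K)$ has no infinite $p$-adic analytic quotient.
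Here we ask whether it can have an infinite $p$-adic analytic \emph{normal subgroup}, and in particular whether its center can be infinite.

Our main result answers both questions.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime number and $a\ge1$ an integer.
Suppose that $a=2p^j-1$ for some $j\ge0$, or that $p$ lies outside a finite set depending only on $a$.
Then there is a totally real number field $K$ such that the center of $\cG(K)$ is isomorphic to $\Z_p^a$.
\end{thm}

The integer $a$ arises as the unit rank of a subfield, as the following more precise statement shows.

\begin{thm}\label{thm:precise}
Let $k$ be a totally real field of degree $a+1\ge2$ satisfying
\begin{itemize}
\item[$(*)$] $k$ has a totally real biquadratic extension $k'$ with $p\nmid h_{k'}$ and $k'\cap k(\mu_p)=k$.
\end{itemize}
Then there are totally real fields $K_1,K_2$ with $K_1\cap K_2=k$ such that restriction gives an exact sequence
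\[
1\longrightarrow Z\longrightarrow \cG(K_1K_2)\longrightarrow \cG(K_1)\times\cG(K_2)\longrightarrow1,
\]
where $Z$ is a finitely generated $\Z_p$-module of rank $a$.
The center of every open subgroup $U$ of $\cG(K_1K_2)$ is $U\cap Z$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)]
The absolute Galois group of a number field has trivial center \cite[Chapter XII, \S1]{NSW}.
Yamagishi \cite{Ya} studied the center of pro-$p$ Galois groups with ramification allowed above $p$.
We know of no example in the literature of a group $\cG(K)$ with infinite center.
\item[(2)]
Vogel \cite{Vo} recently found imaginary quadratic fields for which $\cG(K)$ is mild, hence of cohomological dimension two.
Such a group has trivial center (Lemma \ref{lem:slim}).
The groups $\cG(K_i)$ above also have cohomological dimension two, and the center appears only over the compositum.
\item[(3)]
The restriction on $(p,a)$ in Theorem \ref{thm:main} comes only from $(*)$.
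We do not obtain every pair $(p,a)$, and we do not determine the torsion subgroup of $Z$.
\end{itemize}
\end{rem}

The plan of the proof is as follows.
The second \'etale cohomology of a ring of integers with $\Q_p$-coefficients is dual to the unit group.
We choose $K_i$ so that all of this cohomology comes from $\cG(K_i)$.
A class over $k$ then gives one class on $\cG(K_1)$ and one on $\cG(K_2)$, and their difference vanishes over $K_1K_2$.
This forces $Z$ to be infinite.
To make $Z$ central, we use the many units of the compositum to produce commutation relations.
These units are controlled through free direct summands of a unit group, as in Ozaki \cite{Oz2} and Hajir--Maire--Ramakrishna \cite{HMR}.

Section \ref{sec:units} reviews the connection between units and relations, and Section \ref{sec:groups} contains the group theory.
We prove Theorem \ref{thm:precise} in Section \ref{sec:proof} and deduce Theorem \ref{thm:main} in Section \ref{sec:base}.

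\section{Units and relations}\label{sec:units}

Cohomology has coefficients in $\F_p$ unless others are shown.
Let $M$ be a totally real number field with unit group $E_M$.
We put $\bE_M=E_M/E_M^p$ and write this group additively; its dimension is $[M:\Q]-1$.
If $M'\supseteq M$ is totally real, then $M^\times/M^{\times p}\to M'^\times/M'^{\times p}$ is injective, because an irreducible polynomial $X^p-b$ has non-real roots.

A \emph{tame set} is a finite set $S$ of primes of $M$ whose norms are $1$ modulo $p$.
Let $G_S(M)$ be the Galois group of the maximal $p$-extension of $M$ unramified outside $S$.
Let $\bE_{M,S}$ be the kernel of the residue map
\begin{equation}\label{eq:res}
\bE_M\longrightarrow\bigoplus_{v\in S}(\mathcal O_M/v)^\times\otimes\F_p .
\end{equation}
If $p\nmid h_M$, class field theory identifies $H^1(G_S(M))$ with the dual of the cokernel of \eqref{eq:res}.

\subsection{The pairing of Shafarevich and Koch}

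In this subsection and the next we assume $p\nmid h_M$.
For each prime $v$ we choose a decomposition group $D_v$ in the absolute Galois group of $M$.
We view a character $\theta\colon D_v\to\F_p$ as a character of $M_v^\times$ by $\theta(b)=\inv_v(\theta\cup b)$.
Put
\[
\Sha_S(M)=\ker\Bigl(H^2(G_S(M))\to\bigoplus_{v\in S}H^2(D_v)\Bigr).
\]
The following is classical (see \cite[Theorem 11.3]{Ko}).
We recall the proof, since we need the formula for the pairing.

\begin{lem}\label{lem:pair}
There is a pairing $\langle\ ,\ \rangle\colon\Sha_S(M)\times\bE_{M,S}\to\F_p$ with trivial left kernel.
Let $M'/M$ be a totally real extension with $p\nmid h_{M'}$, and $S'$ a tame set containing the primes above $S$.
Then $\langle\mathrm{res}\,e,u\rangle=\langle e,N_{M'/M}u\rangle$ for $e\in\Sha_S(M)$ and $u\in\bE_{M',S'}$.
\end{lem}

\begin{proof}
Let $e$ be a normalized cocycle whose class lies in $\Sha_S(M)$.
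Its inflation to the absolute Galois group is locally trivial everywhere.
By the Hasse principle for the Brauer group of $M(\mu_p)$, it equals $d\theta$ for a cochain $\theta$.
For $v\notin S$, write $e|_{D_v}=d\gamma_v$ with $\gamma_v$ unramified, and put $\theta_v=\theta|_{D_v}-\gamma_v$.
This is a character, and it is unramified for almost all $v$.
We define
\[
\langle e,u\rangle=\sum_{v\notin S}\theta_v(u).
\]
The reciprocity law shows that this is independent of the choices.
The norm formula follows from the functoriality of local class field theory.

Suppose that $\langle e,u\rangle=0$ for all $u\in\bE_{M,S}$.
Then the $\theta_v$, together with suitable characters at $v\in S$, define a character of the unit id\`eles that is trivial on $E_M$.
As $p\nmid h_M$, it comes from a global character with values in $\F_p$.
After subtracting this character, $\theta$ vanishes on the inertia groups outside $S$.
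Hence $\theta$ splits the central extension of $G_S(M)$ defined by $e$.
\end{proof}

\subsection{A formula for cup products}

Let $\chi\in H^1(G_S(M))$, and let $u$ be a unit that is a $p$-th power at the primes where $\chi$ ramifies.
We also write $u$ for its Kummer cocycle.
The class of $\chi\cup u$ is locally trivial everywhere, so $\chi\cup u=d\kappa$ for a cochain $\kappa$ with values in $\mu_p$.

Let $v\nmid p$ be a prime where $\chi$ is unramified.
Then $\kappa|_{D_v}$ is the sum of an unramified cochain and the Kummer cocycle of some $b_v\in M_v^\times$, and $b_v$ can be taken to be a unit for almost all $v$.
Since $p\nmid h_M$, there is an element of $M^\times$ having the same valuation as $b_v$ modulo $p$ for all these $v$.
Subtracting its Kummer cocycle, we obtain a cochain $\kappa_{\chi,u}$ that is unramified at all these $v$.
This property does not depend on the choice of $D_v$, because $\chi$, $u$ and $-\kappa_{\chi,u}$ are the entries above the diagonal of a triangular Galois representation.

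If $u\in\bE_{M,S}$, then the cocycle $u$ vanishes on $D_v$ for $v\in S$, so $\kappa_{\chi,u}|_{D_v}$ is a cocycle.
For $\chi'\in H^1(G_S(M))$ we put
\[
[\chi',\chi,u]=\sum_{v\in S}\inv_v(\chi'\cup\kappa_{\chi,u}).
\]
This is a form of the R\'edei symbol.
It depends on $\kappa_{\chi,u}$ and on the $D_v$, which we keep fixed once they are chosen.

\begin{lem}\label{lem:symbol}
Let $\chi_1,\chi_2,\dots\in H^1(G_S(M))$ vanish on $D_v$ for all $v\mid p$.
If $e=\sum_{i<j}c_{ij}\,\chi_j\cup\chi_i$ lies in $\Sha_S(M)$, then for $u\in\bE_{M,S}$ we have
\[
\langle e,u\rangle=-\sum_{i<j}c_{ij}[\chi_j,\chi_i,u].
\]
\end{lem}

\begin{proof}
Write $e=d\theta$ as above.
Then $\sum c_{ij}\,\chi_j\cup\kappa_{\chi_i,u}+\theta\cup u$ is a $2$-cocycle with values in $\mu_p$.
Its invariants at the primes of $S$ add up to $\sum c_{ij}[\chi_j,\chi_i,u]$.
At $v\mid p$ we may take $\gamma_v=0$, and the cocycle is $\theta_v\cup u$.
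At any other $v\notin S$ it differs from $\theta_v\cup u$ by an unramified cocycle, which has invariant zero.
The lemma follows because the sum of all the invariants is zero.
\end{proof}

\subsection{\'Etale cohomology}\label{ss:etale}

Let $M$ be any totally real field, and write $H^i(\mathcal O_M,-)$ for the \'etale cohomology of $\mathrm{Spec}\,\mathcal O_M$.
We use two standard facts (see \cite[Sections 2 and 3]{Sc}).
\begin{itemize}
\item[(E1)]
The map $H^i(\cG(M),\Z/p^n)\to H^i(\mathcal O_M,\Z/p^n)$ is bijective for $i\le1$ and injective for $i=2$.
\item[(E2)]
The groups $H^i(\mathcal O_M,\F_p)$ are finite, vanish for $i\ge3$, and have Euler characteristic $[M:\Q]$.
\end{itemize}
The finiteness of the class number gives $H^1(\mathcal O_M,\Z_p)=0$, so
\begin{equation}\label{eq:rank}
\dim H^2(\mathcal O_M,\Q_p)=[M:\Q]-1.
\end{equation}
For a Galois extension $M'/M$, the trace map shows that $H^2(\mathcal O_M,\Q_p)$ is the space of $\Gal(M'/M)$-invariants of $H^2(\mathcal O_{M'},\Q_p)$.

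\section{Results on pro-$p$ groups}\label{sec:groups}

We write $\Phi(G)$ for the Frattini subgroup of $G$.
All subgroups are closed.

\subsection{Groups of cohomological dimension two}\label{ss:model}

Fix integers $\rho,m\ge1$ with $9m^2\ge\rho$.
Put $J=\{1,\dots,6\}\times\{0,\dots,m\}$ and $t=|J|=6(m+1)$, and fix a total order on $J$.
In the free associative algebra $\F_p\langle X_s\mid s\in J\rangle$ we use the new variables
\[
A_b=X_{b,0},\qquad B_{b,j}=X_{b,j}-X_{b,0}\qquad(1\le b\le6,\ 1\le j\le m).
\]
We call $b$, and the letters with first index $b$, \emph{left} if $b\le3$ and \emph{right} otherwise.

For each $b$ we choose distinct letters $Y_{b,0},\dots,Y_{b,m}$ among the $2m$ letters $B_{b',j}$ with $b'\ne b$ on the same side as $b$.
We also choose $\rho$ distinct pairs $(B,B')$ consisting of a left $B$-letter and a right $B$-letter.
Let $R_1,\dots,R_\rho$ be the corresponding elements $[B,B']=BB'-B'B$.

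We compare words first by length, then by the number of $A$-letters, and then lexicographically with
\[
\text{left $B$-letters}>\text{$A$-letters}>\text{right $B$-letters}.
\]
This order is compatible with multiplication.
The leading words that we need are as follows.
\begin{equation}\label{eq:words}
\begin{array}{c|c|c}
&b\text{ left}&b\text{ right}\\ \hline
X_{b,0}^p&A_b^p&A_b^p\\
X_{b,j}^p-X_{b,0}^p\quad(j\ge1)&B_{b,j}A_b^{p-1}&A_b^{p-1}B_{b,j}\\
{[X_{b,j},Y_{b,j}]}\quad(j\ge0)&Y_{b,j}A_b&A_bY_{b,j}\\ \hline
R_l=[B,B']&\multicolumn{2}{c}{BB'}
\end{array}
\end{equation}
In particular, the $t+\rho$ elements $[X_s,Y_s]$ and $R_l$ are linearly independent.

Let $\cF$ be the free pro-$p$ group on $x_s$ $(s\in J)$, embedded in $\F_p\langle\langle X_s\rangle\rangle^\times$ by $x_s\mapsto1+X_s$.

\begin{prop}\label{prop:cd}
For $s\in J$, let $y_s\in\cF$ have linear term in $Y_s+\F_pX_s$.
For $1\le l\le\rho$, let $w_l\in\Phi(\cF)$ have quadratic term $R_l$.
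Put
\[
\Gamma=\langle\, x_s\mid x_s^p,\ [x_s,y_s],\ w_l\,\rangle,
\]
and let $Q$ be the kernel of the homomorphism $\Gamma\to\F_p$ sending every $x_s$ to $1$.
Then $\cd Q\le2$, and $Q$ has Euler characteristic $p(\rho+1)$.
\end{prop}

\begin{proof}
We adapt the leading word method of Anick \cite{An} and Labute \cite{La} to generators of order $p$.
Let $\Lambda=\F_p[[\Gamma]]$, let $I$ be its augmentation ideal, and put
\[
H=\sum_{n\ge0}\dim(I^n/I^{n+1})z^n,\qquad
h=\frac{1-z^{p-1}}{1-z^p},\qquad
\varphi=1-tzh+tz^2h+\rho z^2.
\]

Call a word \emph{normal} if it contains none of the leading words in \eqref{eq:words}.
Let $W$ be the generating series of the normal words.
They span the graded algebra of $\Lambda$, so $H\le W$ coefficientwise.
We claim that $W=1/\varphi$.

Let $W_L$ count the normal words that begin with the letter $L$.
Put $g=z+\dots+z^{p-1}$, so that $g/(1+g)=zh$ and $z^{p-1}/(1+g)=1-h$.
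No forbidden word begins with a right $B$-letter, so $W_B=zW$ for such a letter.
For $b$ right, separating the initial power of $A_b$ gives
\[
W_{A_b}=g\bigl(W-W_{A_b}-(m+1)zW\bigr)-z^{p-1}mzW.
\]
Hence $W_{A_b}+\sum_jW_{B_{b,j}}=(m+1)(z-z^2)hW$.

For $b$ left we have $W_{A_b}=g(W-W_{A_b})$, so $W_{A_b}=zhW$.
The normal words beginning with $A_b^{p-1}$ are then counted by $(1-h)W$.
A left $B$-letter may be followed by any normal word that does not begin in one of the ways excluded by \eqref{eq:words}, and these excluded beginnings have distinct first letters.
The sum of $W_B$ over the left $B$-letters is therefore
\[
z\bigl(3mW-3m(1-h)W-3(m+1)zhW-\rho zW\bigr).
\]
Summing over all letters, we get $W-1=(t(z-z^2)h-\rho z^2)W$, which proves the claim.

Next put $\nu_s=(x_s-1)^{p-1}$ and $P=\bigoplus_s\Lambda/\Lambda\nu_s$, with standard generators $e_s$.
By Fox calculus, $I$ is the quotient of $P$ by the derivatives of the $w_l$ and of the $y_sx_sy_s^{-1}x_s^{-1}$.
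The latter derivative is $(1-x_s)\partial y_s+(y_s-1)e_s$.
It is killed by $\nu_s$, since $x_s$ and $y_s$ commute in $\Gamma$.
We thus have an exact sequence
\begin{equation}\label{eq:resol}
P'=P\oplus\Lambda^\rho\overset{\delta}{\longrightarrow}P\longrightarrow\Lambda\longrightarrow\F_p\longrightarrow0
\end{equation}
with $\delta(P')\subseteq IP$.
With the convention $I^{-1}=\Lambda$, it induces exact sequences
\[
P'/I^{n-1}P'\longrightarrow P/I^nP\longrightarrow\Lambda/I^{n+1}\longrightarrow\F_p\longrightarrow0\qquad(n\ge0).
\]
Let $\beta_n$ be the dimension of the kernel of the first map.

The element $x_s$ has order $p$ and lies outside $\Phi(\Gamma)$.
Taking it as the last element in the construction of a Jennings basis of $\Lambda$, we see that the $I$-adic Hilbert series of $\Lambda/\Lambda\nu_s$ is $hH$.
Counting dimensions now gives $H\varphi/(1-z)=1/(1-z)+\sum\beta_nz^n$, that is,
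\[
\frac{H-W}{1-z}=W\sum_n\beta_nz^n.
\]
The coefficients on the left are non-positive and those on the right are non-negative.
So all $\beta_n$ vanish, and $\delta$ is injective.

Finally, $\Gamma=Q\rtimes\langle x_s\rangle$ for each $s$, so $\Lambda/\Lambda\nu_s$ is free of rank $p-1$ over $\F_p[[Q]]$.
Thus \eqref{eq:resol} is a free resolution of length two over $\F_p[[Q]]$, with Euler characteristic $p+p\rho$.
\end{proof}

\begin{lem}\label{lem:slim}
Let $M$ be a number field with $\cd\cG(M)\le2$.
Then every open subgroup of $\cG(M)$ has trivial centralizer.
\end{lem}

\begin{proof}
Otherwise, since $\cG(M)$ is torsion-free, some open subgroup $U$ has a central subgroup $C\simeq\Z_p$.
A theorem of Weigel--Zalesskii \cite{WZ} says that if $\cd U$ is finite and $C$ is a normal subgroup with $H^{\cd C}(C)$ finite, then $U/C$ has virtual cohomological dimension $\cd U-\cd C$.
So $U/C$ is finite or has a non-trivial free open subgroup.
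In both cases an open subgroup of $U$ has infinite abelianization.
This contradicts the finiteness of class numbers.
\end{proof}

\subsection{A criterion for centrality}

\begin{lem}\label{lem:central}
Let $G$ be a pro-$p$ group generated by two finite sets $T_1,T_2$ of elements of order dividing $p$, and let $N$ be a normal subgroup.
Assume that
\begin{itemize}
\item[(i)] $[x,x']\in N^p[N,G]$ for all $x\in T_1$ and $x'\in T_2$;
\item[(ii)] for each $i=1,2$, the group $N$ is normally generated by $N\cap\Phi(\langle T_i\rangle)$.
\end{itemize}
Then $N$ is central in $G$.
\end{lem}

\begin{proof}
Put $N'=[N,G]$.
By Nakayama's lemma it suffices to show that $N'=N'^p[N',G]$.
We may therefore assume that $N'$ is central and killed by $p$, and must prove $N'=1$.

Now $N^pN'$ is central.
Let $x'\in T_2$.
By (i), the map $x\mapsto[x,x']$ is a homomorphism from $\langle T_1\rangle$ to the center of $G$.
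Its image is killed by $p$, so it is trivial on $\Phi(\langle T_1\rangle)$.
By (ii), $N$ is generated by $N'$ and by elements of $\Phi(\langle T_1\rangle)$.
Hence $x'$ centralizes $N$.
By symmetry $T_1$ also centralizes $N$, so $N'=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:precise}}\label{sec:proof}

Let $k$ and $k'$ be as in $(*)$, and write $k'=k_1k_2$ with $k_i/k$ quadratic.
The class numbers of $k$, $k_1$ and $k_2$ are prime to $p$.
Let $n$ be a power of $p$, and put
\[
\rho=2n(a+1)-1,\qquad m=\lceil\sqrt\rho/3\rceil,\qquad t=6(m+1).
\]
Since $t=O(\sqrt n)$, we can fix $n$ so large that
\begin{equation}\label{eq:size}
2t\le n-1,\qquad 4n^2(a+1)-1-2\rho-4nt\ge t^2.
\end{equation}
We use the notation of Subsection \ref{ss:model} for these $\rho$ and $m$.

\subsection{Two auxiliary fields}

\begin{prop}\label{prop:fields}
There are cyclic extensions $F_i/k_i$ $(i=1,2)$ of degree $n$ with the following properties, where $F=F_1F_2$ and $M_i=F_ik'$.
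\begin{itemize}
\item[(1)]
$F_i/k_i$ is totally ramified at one prime $\ft_i\nmid p$ and unramified elsewhere.
The prime $\fl_i$ of $k$ below $\ft_i$ splits in $k_i$ and is inert in $F_{3-i}$.
\item[(2)]
We have $[F:k]=4n^2$, and the class numbers of $F_1$, $F_2$ and $F$ are prime to $p$.
\item[(3)]
The norm maps $\bE_F\to\bE_{M_i}$, $\bE_{M_i}\to\bE_{k'}$ and $\bE_F\to\bE_{F_i}$ are surjective.
\end{itemize}
\end{prop}

\begin{proof}
Put $L_i=k_i(\mu_n,E_{k_i}^{1/n})$.
This field has odd degree over $k_i(\mu_p)$, so it does not contain $k_{3-i}$ by $(*)$.
Suppose that a prime $\fl_i\nmid p$ of $k$ splits completely in $L_i$, and let $\ft_i$ be a prime of $k_i$ above it.
Then the $n$-th power residue symbol at $\ft_i$ defines a cyclic extension $F_i/k_i$ of degree $n$, totally ramified at $\ft_i$ and unramified elsewhere.

Choose such an $\fl_1$ that is inert in $k_2$.
Let $\pi\in k$ generate a power of $\fl_1$ with exponent prime to $p$.
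Restricting the id\`ele class character of $F_1/k_1$ to $k$, we obtain a cyclic extension $k^\sharp/k$ of degree $n$ that is totally ramified at $\fl_1$.

The field $L_2k_1$ is unramified at $\fl_1$.
So adjoining $k^\sharp$ to it gives an extension of degree $n$, and adjoining $\pi^{1/p}$ gives one of degree $p$.
These two extensions are linearly disjoint, because complex conjugation acts on their Galois groups by $+1$ and $-1$.
By the Chebotarev density theorem we can choose $\fl_2$ completely split in $L_2$, inert in $k_1$ and in $k^\sharp$, and such that $\pi$ is not a $p$-th power modulo $\fl_2$.
The condition on $k^\sharp$ makes $\fl_2$ inert in $F_1$, and the condition on $\pi$ makes $\fl_1$ inert in $F_2$.
This proves (1).

By (1), each of the extensions $F_i/k_i$, $M_i/k'$ and $F/M_i$ is cyclic of degree $n$ and has exactly one ramified prime, which is totally ramified.
For such an extension, if the lower class number is prime to $p$, then so is the upper one \cite[Theorem 10.4]{Wa}.
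In that case $H^1$ of the units has order $n$, since it is the group of invariant principal ideals modulo those of the base.
The Herbrand quotient of the units is $1/n$, so the norm is surjective on units.
Together with $[M_i:F_i]=2$, this proves (2) and (3).
\end{proof}

Let $\tF$ be the Galois closure of $F/k$.
It is totally real, and $\tF/k'$ is ramified only above $\fl_1$ and $\fl_2$.
Let $\Sigma_i$ be the set of the $2n$ embeddings $F\to\tF$ over $F_i$, and let $V_i\subset\F_p^{\Sigma_i}$ be the space of vectors with sum zero.
A linear form $f$ on $\bE_{\tF}$ that vanishes on $\bE_{F_i}$ defines a map
\[
\phi_f\colon\bE_F\longrightarrow V_i,\qquad u\longmapsto(f(gu))_{g\in\Sigma_i}.
\]
Let $E^0\subseteq\bE_F$ be the intersection of the kernels of $N_{F/F_1}$ and $N_{F/F_2}$.

\begin{prop}\label{prop:forms}
There are linear forms $f_{i,s}$ $(i=1,2,\ s\in J)$ on $\bE_{\tF}$, with $f_{i,s}$ vanishing on $\bE_{F_i}$, such that
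\[
\phi=(\phi_{f_{i,s}})_{i,s}\colon\bE_F\longrightarrow V_1^J\oplus V_2^J
\]
maps $E^0$ onto $V_1^J\oplus V_2^J$.
\end{prop}

\begin{proof}
Put $C_1=\Gal(F/M_2)$, $C_2=\Gal(F/M_1)$ and $C=C_1\times C_2$.
Let $\tau_i$ generate $\Gal(M_i/F_i)$.
It commutes with the action of $C_i$ on $M_i$.

The subspace of $\bE_{k'}$ on which both $\tau_i$ act by $-1$ has dimension $a+1\ge2$.
Take independent elements $\varepsilon_1,\varepsilon_2$ in it.
By Proposition \ref{prop:fields}(3), $\varepsilon_i$ is the norm of an element of $\bE_{M_i}$ on which $\tau_i$ acts by $-1$.
That element is in turn the norm of some $\eta_i\in\bE_F$.
The $C$-norms of $\eta_1$ and $\eta_2$ are independent, so $\eta_1,\eta_2$ form a basis of a free $\F_p[C]$-submodule $\cA$ of $\bE_F$.

Put $\cA_i=(c_i-1)\F_p[C]\eta_i$, where $c_i$ generates $C_i$.
The norm to $M_2$ kills $\cA_1$, and $\tau_1$ acts by $-1$ on $N_{F/M_1}\cA_1$.
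Hence $\cA_1\subseteq E^0$, and likewise $\cA_2\subseteq E^0$.

We claim that every $C_2$-linear map $\psi\colon\cA\to V_1$ is the restriction of some $\phi_f$.
Extend $\tau_1$ to an automorphism $\tau$ of $\tF$, so that $\Sigma_1=C_2\sqcup\tau C_2$.
Let $f^+$ and $f^-$ be the coordinates of $\psi$ at $1$ and at $\tau$.
Since $\psi$ has values in $V_1$, we have $f^++f^-=0$ on $\cA^{C_2}=N_{F/M_1}\cA$.
We need a linear form $f$ with $f=f^+$ and $f\circ\tau=f^-$ on $\cA$, and with $f=0$ on $\bE_{F_1}$.
It exists provided that every relation
\[
\alpha+\tau\beta+\gamma=0\qquad(\alpha,\beta\in\cA,\ \gamma\in\bE_{F_1})
\]
implies $f^+(\alpha)+f^-(\beta)=0$.

The cyclic extensions $F$ and $\tau F$ of $M_1$ are linearly disjoint, since each is totally ramified at a prime where the other is unramified.
So such a relation forces $\alpha,\beta\in\cA^{C_2}\subseteq\bE_{M_1}$.
Applying $1-\tau_1$, we get $(1-\tau_1)(\alpha-\beta)=0$.
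The $C_1$-linear map $1-\tau_1$ is injective on the socle $\langle\varepsilon_1,\varepsilon_2\rangle$ of $\cA^{C_2}$, and hence on $\cA^{C_2}$.
Thus $\alpha=\beta$, and the claim follows.

Now $V_1$ is generated by two elements over $\F_p[C_2]$.
The module $\cA_1$ is a free $\F_p[C_2]$-direct summand of $\F_p[C]\eta_1$ of rank $n-1\ge2t$.
So there is a $C_2$-linear map $\cA\to V_1^J$ that is surjective on $\cA_1$ and zero on $\F_p[C]\eta_2$.
Applying the claim to its components gives the forms $f_{1,s}$.
The forms $f_{2,s}$ are obtained symmetrically, and then $\phi$ is surjective on $\cA_1\oplus\cA_2$.
\end{proof}

\subsection{Choice of the ramified primes}

Fix a basis $u_{i,1},\dots,u_{i,\rho}$ of $\bE_{F_i}$.
By \eqref{eq:size} we can also fix linearly independent elements $u'_{r,r'}$ $(r,r'\in J)$ of $E^0\cap\ker\phi$.
Choosing primes one at a time with prescribed linking numbers is the method of Labute \cite{La} and Schmidt \cite{Sc}.
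We prescribe the symbols of Section \ref{sec:units} as well.

\begin{prop}\label{prop:primes}
For $i=1,2$ there are tame sets $S_i=\{\fs_{i,s}\mid s\in J\}$ of $F_i$ and characters $\chi_{i,s}\in H^1(G_{S_i}(F_i))$ with the following properties.
Here $S$ is the set of primes of $F$ above $S_1\cup S_2$.
\begin{itemize}
\item[(a)]
The $\fs_{i,s}$ have distinct residue characteristics and split completely in $F$.
We have $\bE_{F_i,S_i}=\bE_{F_i}$, and the residue map \eqref{eq:res} for $(F,S)$ is identified with $\phi$.
\item[(b)]
The character $\chi_{i,s}$ is ramified exactly at $\fs_{i,s}$ and is trivial on the decomposition groups above $p$.
Its restriction to $F$ is trivial on the decomposition groups above $S_{3-i}$.
\item[(c)]
For $s'\ne s$, the value of $\chi_{i,s'}$ at the Frobenius of $\fs_{i,s}$ is the coefficient of $X_{s'}$ in $Y_s$.
\item[(d)]
Over $(F_i,S_i)$ we have $\sum_{s<s'}[\chi_{i,s'},\chi_{i,s},u_{i,l}]\,[X_s,X_{s'}]=R_l$ for all $l$.
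\item[(e)]
Over $(F,S)$, the symbol $[\chi_{2,s'},\chi_{1,s},u'_{r,r'}]$ is $1$ if $(r,r')=(s,s')$ and is $0$ otherwise.
\end{itemize}
\end{prop}

\begin{proof}
We choose the primes of $S_1$ in order, and then those of $S_2$.
Each will lie above a prime of $k$ that splits completely in $\tF(\mu_p)$.
Its residue characteristic will differ from $p$ and from those of $\fl_1$, $\fl_2$ and the earlier primes.
Suppose that we are to choose a prime $\fs$ of $F_i$ and its character $\chi'$.
Identify $\mu_p$ with $\F_p$, and let $\Omega$ be the absolute Galois group of $\tF(\mu_p)$.
For $\sigma\in\Omega$, let $f_\sigma$ be the linear form on $\tF^\times/\tF^{\times p}$ given by Kummer theory.

\emph{The conditions (a)--(c).}
Let $\mathcal X$ be the set of all conjugates over $k$ of the earlier characters, restricted to $\tF$.
An earlier $\chi_{j,s}$ has one conjugate for each $k$-embedding of $F_j$.
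The members of $\mathcal X$ ramify at disjoint non-empty sets of primes, so they are linearly independent.

Let $\fq$ run over the primes of $F_i$ that lie above $p$ or above the residue characteristic of an earlier prime.
Let $\pi_\fq\in F_i$ generate a power of $\fq$ with exponent prime to $p$.
The ramification indices of $\fq$ in $\tF$ are prime to $p$.
Hence the $\pi_\fq$ are linearly independent modulo $\bE_{\tF}$ in $\tF^\times/\tF^{\times p}$.
Let $\mathcal U$ be the span of $\bE_{\tF}$ and the $\pi_\fq$.
The map
\begin{equation}\label{eq:omega}
\Omega\longrightarrow\F_p^{\mathcal X}\times\Hom(\mathcal U,\F_p)
\end{equation}
is surjective.
Indeed, both projections are surjective, and complex conjugation acts on the two factors by $+1$ and $-1$.

Suppose that $\fs$ has Frobenius $\sigma\in\Omega$, and that $f_\sigma$ restricts on $\bE_{\tF}$ to the form that Proposition \ref{prop:forms} assigns to the index of $\fs$.
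Then (a) holds at $\fs$.
As $p\nmid h_{F_i}$, there is a unique character $\chi'$ ramified exactly at $\fs$ whose local component there sends each unit $b$ to the power residue symbol $f_\sigma(b)$.
By reciprocity, the value of $\chi'$ at the Frobenius of $\fq$ is $f_\sigma(\pi_\fq)$ times a fixed non-zero constant.
Thus the conditions (a)--(c) that involve $\fs$ and the earlier primes all hold once the image of $\sigma$ under \eqref{eq:omega} is suitably prescribed.
We fix this image.

\emph{The conditions (d) and (e).}
These prescribe the symbols $[\chi',\chi,u]$, where $\chi$ is an earlier character.
For each $\chi$, the unit $u$ runs over a linearly independent set.
This set consists of the $u_{i,l}$ if $\chi$ belongs to $F_i$, and of the $u'_{r,r'}$ otherwise.
Choose the cochains $\kappa=\kappa_{\chi,u}$ if they have not been chosen before.

The primes chosen after $\fs$ will contribute zero to the symbol, as both $\chi'$ and $\kappa$ are unramified there.
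The contribution of the earlier primes is determined by the values $f_\sigma(\pi_\fq)$, which are already fixed.
Using the decomposition group of $\sigma$ and its conjugates at the primes above $\fs$, we obtain
\[
[\chi',\chi,u]=\text{constant}+\sum_g(g\kappa)(\sigma).
\]
Here $g=1$ in case (d).
In case (e), $g$ runs over lifts of $\Sigma_2$ to the absolute Galois group of $F_2$, one of them being $1$.
In case (e) the $g$ induce distinct $k$-embeddings of $F_1$, so the $g\chi$ are distinct members of $\mathcal X$.

Multiplying $\sigma$ by a commutator $[\alpha,\beta]$ with $\alpha,\beta\in\Omega$ does not change its image under \eqref{eq:omega}.
Since $d(g\kappa)=g\chi\cup gu$, it changes the symbol by
\[
\pm\sum_g\bigl((g\chi)(\alpha)f_\beta(gu)-(g\chi)(\beta)f_\alpha(gu)\bigr).
\]
Given $\chi$, use \eqref{eq:omega} to choose $\alpha$ with $\chi(\alpha)=1$ on which the other members of $\mathcal X$ vanish.
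Choose $\beta$ on which all of $\mathcal X$ vanishes and with $f_\beta|_{\mathcal U}$ arbitrary.
Then the symbols for $\chi$ change by $\pm f_\beta(u)$, and the other symbols do not change.
Hence we can give all the symbols their required values.

All the conditions depend only on the image of $\sigma$ in the Galois group of a finite Galois extension of $k$.
The Chebotarev density theorem now provides $\fs$.
\end{proof}

\subsection{The Galois groups}

Put $G_i=G_{S_i}(F_i)$ and $G=G_S(F)$.
Let $x_{i,s}\in G$ generate an inertia group above $\fs_{i,s}$, normalized by $\chi_{i,s}(x_{i,s})=1$, and put $T_i=\{x_{i,s}\mid s\in J\}$.
The image of $x_{i,s}$ in $G_i$ generates an inertia group at $\fs_{i,s}$, and its image in $G_{3-i}$ is trivial.

Let $\Gamma_i$ and $\Gamma$ be the quotients of $G_i$ and $G$ by the normal subgroups generated by the $p$-th powers of all inertia groups.
Let $K_i/F_i$ be the cyclic extension of degree $p$ defined by $\sum_s\chi_{i,s}$, and put $K=K_1K_2$.
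Every prime of $S_i$ has ramification index $p$ in $K_i/F_i$, and every prime of $S$ has ramification index $p$ in $K/F$.
By Abhyankar's lemma, $\cG(K_i)$ is the subgroup of $\Gamma_i$ fixing $K_i$, and $\cG(K)$ is the subgroup of $\Gamma$ fixing $K$.

\begin{prop}\label{prop:factor}
The group $G_i$ is finitely presented, and $\cd\cG(K_i)\le2$.
The map $H^2(\cG(K_i),\Z_p)\to H^2(\mathcal O_{K_i},\Z_p)$ is an isomorphism.
\end{prop}

\begin{proof}
By (a), the $\chi_{i,s}$ form a basis of $H^1(G_i)$.
So $x_s\mapsto x_{i,s}$ defines a minimal presentation $\cF\to G_i$.
Lemma \ref{lem:pair} gives $\dim H^2(G_i)\le t+\rho$.

The prime $\fs_{i,s}$, of norm $q$ say, gives the tame relation $y_sx_sy_s^{-1}x_s^{-q}$.
By (c), the linear term of $y_s$ lies in $Y_s+\F_pX_s$.

The quadratic terms of all the relations form the annihilator of the kernel of the cup product $\bigwedge^2H^1(G_i)\to H^2(G_i)$ \cite[Proposition 3.9.13]{NSW}.
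By Lemma \ref{lem:symbol} and (d), this annihilator contains $R_l$.
So there is a relation $w_l$ with quadratic term $R_l$.

These $t+\rho$ relations have independent quadratic terms, so they define $G_i$.
Hence $\Gamma_i$ and $\cG(K_i)$ are groups $\Gamma$ and $Q$ as in Proposition \ref{prop:cd}.
It follows that $\cd\cG(K_i)\le2$, with Euler characteristic $p(\rho+1)=[K_i:\Q]$.
By (E1) and (E2), the map $H^j(\cG(K_i))\to H^j(\mathcal O_{K_i},\F_p)$ is then bijective for all $j$.
D\'evissage and passage to the limit give the same for $\Z_p$.
\end{proof}

\begin{prop}\label{prop:central}
The map $\Gamma\to\Gamma_1\times\Gamma_2$ is surjective.
Its kernel $Z$ is central and finitely generated.
\end{prop}

\begin{proof}
By (a) and Proposition \ref{prop:forms}, the cokernel of the residue map for $(F,S)$ has dimension $2t$.
So the $\chi_{i,s}$ form a basis of $H^1(G)$.
Hence $T_1\cup T_2$ generates $G$, and $G\to G_1\times G_2$ is surjective.
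Let $N$ be the kernel of this map.
By the five term exact sequence, $N/N^p[N,G]$ is dual to the kernel $\cK$ of
\[
H^2(G_1\times G_2)=H^2(G_1)\oplus H^2(G_2)\oplus\bigl(H^1(G_1)\otimes H^1(G_2)\bigr)\longrightarrow H^2(G).
\]
We claim that
\begin{equation}\label{eq:K}
\cK\subseteq H^2(G_1)\oplus H^2(G_2),\qquad \cK\cap H^2(G_i)=0\quad(i=1,2).
\end{equation}

Let $e_1+e_2+e_{12}\in\cK$, with $e_{12}=\sum c_{s,s'}\,\chi_{2,s'}\cup\chi_{1,s}$.
By (b), $e_{12}$ is locally trivial at $S$.
The class $e_{3-i}$ is unramified at the primes above $S_i$, so it is locally trivial there.
Hence $e_i$ is locally trivial at these primes too.
As they have local degree one over $F_i$, we get $e_i\in\Sha_{S_i}(F_i)$.

The element $u'_{r,r'}$ lies in $\bE_{F,S}=\ker\phi$ and in $E^0$.
By the norm formula of Lemma \ref{lem:pair}, it pairs trivially with $e_1$ and $e_2$, and hence with $e_{12}$.
Lemma \ref{lem:symbol} and (e) now give $c_{r,r'}=0$.
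This proves the inclusion in \eqref{eq:K}.

By Proposition \ref{prop:forms} we have $\bE_F=E^0+\bE_{F,S}$.
So Proposition \ref{prop:fields}(3) shows that the norm $\bE_{F,S}\to\bE_{F_i}$ is surjective.
If $e_i\in\cK\cap H^2(G_i)$, then $e_i$ pairs trivially with all of $\bE_{F_i}$.
Thus $e_i=0$ by Lemma \ref{lem:pair}, and \eqref{eq:K} is proved.

The three summands of $H^2(G_1\times G_2)$ are dual to the relators of $G_1$, the relators of $G_2$, and the commutators $[x_{1,s},x_{2,s'}]$.
The inclusion in \eqref{eq:K} therefore says that these commutators lie in $N^p[N,G]$.
The rest of \eqref{eq:K} says that $\cK$ projects injectively to each $H^2(G_i)$.
So for each $i$, the relators of $G_i$ evaluated on $T_i$ span $N/N^p[N,G]$.
These are finitely many elements of $\Phi(\langle T_i\rangle)$, and they normally generate $N$.

The kernel of $G\to\Gamma$ maps onto the kernel of $G_1\times G_2\to\Gamma_1\times\Gamma_2$.
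Hence $Z$ is the image of $N$, and it satisfies the hypotheses of Lemma \ref{lem:central} in $\Gamma$.
So $Z$ is central.
Being normally generated by finitely many elements, it is finitely generated.
\end{proof}

It remains to compute the rank of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:precise}]
The group $\cG(K)$ is the inverse image of $\cG(K_1)\times\cG(K_2)$ in $\Gamma$.
So Proposition \ref{prop:central} gives the exact sequence, with $Z$ central and finitely generated.
We have $[K:k]=4n^2p^2=[K_1:k][K_2:k]$, and thus $K_1\cap K_2=k$.

The groups $\cG(K)$ and $\cG(K_i)$ have finite abelianization.
The five term exact sequence and the K\"unneth formula therefore give
\[
\Hom(Z,\Q_p)\simeq\ker\bigl(H^2(\cG(K_1),\Q_p)\oplus H^2(\cG(K_2),\Q_p)\to H^2(\cG(K),\Q_p)\bigr).
\]
Let $\widetilde K$ be the Galois closure of $K/k$.
By Subsection \ref{ss:etale}, the group $H^2(\cG(K),\Q_p)$ injects into $V=H^2(\mathcal O_{\widetilde K},\Q_p)$.
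By Proposition \ref{prop:factor}, the group $H^2(\cG(K_i),\Q_p)$ maps isomorphically onto $V^{\Gal(\widetilde K/K_i)}$.
Hence
\[
\Hom(Z,\Q_p)\simeq V^{\Gal(\widetilde K/K_1)}\cap V^{\Gal(\widetilde K/K_2)}=V^{\Gal(\widetilde K/k)}=H^2(\mathcal O_k,\Q_p).
\]
By \eqref{eq:rank}, the rank of $Z$ is $a$.

Finally, let $U$ be an open subgroup of $\cG(K)$.
The image in $\cG(K_i)$ of a central element of $U$ centralizes an open subgroup, so it is trivial by Lemma \ref{lem:slim}.
Hence the center of $U$ is $U\cap Z$.
\end{proof}

\section{Choice of the base field}\label{sec:base}

\begin{prop}\label{prop:base}
For every odd prime $p$ and every $j\ge0$, there is a totally real field of degree $2p^j$ satisfying $(*)$.
\end{prop}

\begin{proof}
For $j=0$ we take $k=\Q(\sqrt2)$ and $k'=\Q(\sqrt2,\sqrt3,\sqrt7)$.
The seven quadratic subfields of $k'$ have class number $1$ or $2$, so $h_{k'}$ is a power of $2$.
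None of them has odd prime discriminant, so $k'\cap\Q(\mu_p)=\Q$.
Thus $(*)$ holds.

Suppose that $k$ and $k'$ satisfy $(*)$, and put $\Delta=\Gal(k'/k)$.
Each of the three non-trivial characters of $\Delta$ occurs in $\bE_{k'}$.
Take a linear form on $\bE_{k'}$ that vanishes on $\bE_k$ but on none of these three eigenspaces.
By the Chebotarev density theorem, it is the power residue symbol at a prime above some prime $\fl$ of $k$ that splits completely in $k'(\mu_p)$.
Then $k$ has a cyclic extension $k^+$ of degree $p$ ramified exactly at $\fl$.

Let $S$ be the set of primes of $k'$ above $\fl$.
The residue map for $(k',S)$ has one-dimensional cokernel, so $G_S(k')$ is procyclic.
An inertia group above $\fl$ surjects onto its Frattini quotient $\Gal(k^+k'/k')$, so it is the whole group.
Hence $k^+k'$ has no non-trivial unramified $p$-extension.
The condition on $\mu_p$ is preserved, since $[k^+:k]$ is odd.
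So $k^+$ satisfies $(*)$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first find a totally real field $k$ of degree $a+1$ satisfying $(*)$.
If $a=2p^j-1$, we use Proposition \ref{prop:base}.
For general $a$, fix any totally real field $k$ of degree $a+1$ and any totally real biquadratic extension $k'$ of it.
Then $(*)$ holds for every odd $p$ that divides neither $h_{k'}$ nor the discriminant of $k'$.

Apply Theorem \ref{thm:precise} to $k$.
Choose an open subgroup $U$ of $\cG(K_1K_2)$ that meets the finite torsion subgroup of $Z$ trivially.
Its fixed field $K$ is totally real and has $\cG(K)=U$.
The center of $U$ is $U\cap Z\simeq\Z_p^a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem{FM}
J.-M.~Fontaine and B.~Mazur, \emph{Geometric Galois representations}, in: Elliptic curves, modular forms, and Fermat's last theorem (Hong Kong, 1993), International Press, 1995, 41--78.

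\bibitem{HMR}
F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number Theory \textbf{18} (2024), 771--786.

\bibitem{Ko}
H.~Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem{La}
J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$}, J. Reine Angew. Math. \textbf{596} (2006), 155--182.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Oz1}
M.~Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois group} (in Japanese), RIMS K\^oky\^uroku \textbf{1521} (2006), 170--175.

\bibitem{Oz2}
M.~Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. \textbf{183} (2011), 649--680.

\bibitem{Sc}
A.~Schmidt, \emph{Rings of integers of type $K(\pi,1)$}, Doc. Math. \textbf{12} (2007), 441--471.

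\bibitem{Vo}
D.~Vogel, \emph{Mild $p$-class tower groups of imaginary quadratic fields}, preprint, arXiv:2608.17072.

\bibitem{Wa}
L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{WZ}
T.~Weigel and P.~Zalesskii, \emph{Profinite groups of finite cohomological dimension}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 353--358.

\bibitem{Ya}
M.~Yamagishi, \emph{On the center of Galois groups of maximal pro-$p$ extensions of algebraic number fields with restricted ramification}, J. Reine Angew. Math. \textbf{436} (1993), 197--208.

\end{thebibliography}

\end{document}
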